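\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mA}{\mathcal{A}}
\newcommand{\at}{\mathtt{a}}
\newcommand{\bt}{\mathtt{b}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\half}{\tfrac12}
\newcommand{\dem}{\triangleright}
\newcommand{\dist}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\lett}[2]{\mathtt{let}\ x=#1\ \mathtt{in}\ #2}
\newcommand{\PTerm}{\mathtt{PTerm}}
\newcommand{\ETime}{\mathtt{ETime}}
\newcommand{\enter}{\mathrm{enter}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\pr}{\mathrm{pr}}

\title{Intersection Types and Probabilistic Termination,\\ by Way of Run Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

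\begin{document}
\maketitle

\begin{abstract}
The termination behaviour of a randomised program is summarised by two numbers,
its probability of halting and its expected runtime. Dal Lago, Faggian and
Ronchi Della Rocca proved that both are suprema over the tight derivations of
one non-idempotent intersection type system. We give a short proof of their
theorem, for the same calculus and the same typing rules. We run the program on
an environment machine which pays for a \texttt{let} on entering it. Tight
typings then measure \emph{exactly} the finite prefixes of the tree of runs, and
the theorem reduces to the fact that a series of nonnegative terms is the
supremum of its finite sums. Soundness and completeness come from a single
equation, checked by looking at the last rule of a derivation. No substitution
or anti-substitution lemma for typings is needed, and no induction on
derivations.
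\end{abstract}

\section{Introduction}

A program which flips coins may have infinite runs and still halt with
probability one. It is then \emph{almost-surely terminating} (AST), and
\emph{positively} so (PAST) if its expected runtime is finite. Neither property
is recursively enumerable~\cite{KKM}, so a type system which describes them has
to proceed by approximation.

\paragraph{Types as Approximations.}
Dal Lago, Faggian and Ronchi Della Rocca~\cite{DFR} found such a system for the
untyped probabilistic $\lambda$-calculus. Their main theorem says that, as one
ranges over the \emph{tight} derivations of a program, the supremum of the norms
of the types is its probability of termination, and the supremum of the weights
is its expected runtime.

\paragraph{Where the Work Lies.}
The proof in~\cite{DFR} has two halves. Soundness goes through partitioning and
scaling properties of value typings, a substitution lemma, weighted subject
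reduction, and an induction on the size of derivations. Completeness goes
through an anti-substitution lemma, weighted subject expansion, and an induction
on time. Reduction and expansion are themselves inductions. In their hardest
case, a step under a \texttt{let}, families of premisses have to be split and
renormalised, or padded and merged. Moreover, the two halves are not converses
of each other: reduction gives an equality between weights, and expansion only
an inequality.

\paragraph{Contributions.}
We replace both halves by one equation between sets (Lemma~\ref{lem:unfold}) and
one induction on a natural number. The only auxiliary fact is that a standard
four-transition machine implements the calculus (Lemma~\ref{lem:clock}).
Relating non-idempotent types to an environment machine is de Carvalho's
idea~\cite{dC}. What we add is a way of charging the machine, and a way of
scoring its states, under which the probabilistic rules of~\cite{DFR} match the
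transitions with no slack. The outcome is sharper than the original theorem,
since it says precisely which weights and norms are derivable
(Theorem~\ref{thm:prefix}). From it we read off the main theorem of~\cite{DFR}
and its null-typing form (Theorem~\ref{thm:main}), and then its finitary form
(Corollary~\ref{cor:finitary}). Section~\ref{sec:cbn} covers call-by-name. The
recursion-theoretic hardness results of~\cite{DFR} are a separate matter, and we
do not revisit them.

\section{An Informal Look at Weights and Clocks}\label{sec:informal}

Why is subject expansion inexact? The typing rule for \texttt{let} adds $1$ to
the weight at once, whereas reduction performs the corresponding step only after
the bound term has become a value. Here is a small instance, in the notation
recalled in the next section.

\begin{example}[Running Example]\label{ex:running}
Let $I=\lambda y.y$ and $L=(\lett{I\oplus I}{x})$. Both reducts of $L$ are
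$\lett{I}{x}$, which has tight derivations of weights $0$ and $1$. Using one of
each, an exact expansion would give $L$ the weight
$1+\half\cdot0+\half\cdot1=\frac32$. But the tight weights of $L$ are $0$, $1$
and $2$.
\end{example}

This mismatch is discussed in the appendix of the extended version
of~\cite{DFR}, where it is removed by changing the typing rule. We keep the rule
and change the clock, charging for a \texttt{let} when its continuation is
pushed on the stack. A terminating run pops whatever it pushes, and a diverging
run has infinite cost either way, so no run changes its total cost.

Substitution is the other source of work. An environment machine never performs
it, so every term to be typed is a subterm of the original program. We are also
free to \emph{define} the typings of an environment and of a stack to be linear
in the type. Partitioning and scaling then hold by definition.

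\section{The Calculus and its Types}

This section recalls the definitions of~\cite{DFR}.

\subsection{Terms and Termination}

Values, terms and evaluation contexts are given by
\[
V,W::=x\mid\lambda x.M,\qquad
M,N::=V\mid VW\mid M\oplus N\mid\lett{N}{M},
\]
\[
E::=[\cdot]\mid\lett{E}{M}.
\]
Both $E[(\lambda x.M)V]$ and $E[\lett{V}{M}]$ reduce in one step to
$E[M\{V/x\}]$, while $E[M\oplus N]$ reduces to $E[M]$ or to $E[N]$ according to
a fresh fair coin. For closed $M$, let the random variable
$T\in\mathbb N\cup\{\infty\}$ be the number of steps taken to reach a value, and
put
\begin{align*}
\PTerm_k(M)&=\Pr[T\le k], & \PTerm(M)&=\Pr[T<\infty],\\
\ETime_k(M)&=\textstyle\sum_{j<k}\Pr[T>j]=\mathbb E[\min(T,k)], &
\ETime(M)&=\mathbb E[T].
\end{align*}
These are the quantities of~\cite{DFR}, whose $k$-th multidistribution lists the
branches of this process after $k$ steps. The term $M$ is AST if $\PTerm(M)=1$,
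and PAST if $\ETime(M)<\infty$.

\subsection{The Type System}

Arrow types, intersection types and type distributions are, respectively,
\[
A::=\mA\to\at,\qquad
\mA::=[q_1A_1,\dots,q_nA_n],\qquad
\at,\bt::=\dist{p_1\mA_1,\dots,p_n\mA_n}\qquad(n\ge0).
\]
The last two are finite multisets with rational coefficients in $(0,1]$, and the
\emph{norm} $\|\at\|=\sum_kp_k$ of a distribution is at most $1$. Their empty
instances are written $[\,]$ and $\zero$. For both, $\uplus$ is multiset union,
which never merges entries, and a scalar acts by multiplying all coefficients.

A \emph{context} $\Gamma$ maps variables to intersection types, and is $[\,]$
outside a finite set $\dom(\Gamma)$. Union and scaling of contexts are
pointwise. The notation $\Gamma,x:\mA$ presupposes $\Gamma(x)=[\,]$, so for a
given $x$ every context has this form in exactly one way. The rules are in
Figure~\ref{fig:rules}. They preserve the bound on norms, so they apply to any
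premisses of the displayed shape. As usual, bound variables may be renamed.

\begin{figure}[ht]
\[
\dfrac{}{x:\mA\vdash^0x:\mA}\;\textsc{Var}\qquad
\dfrac{}{\vdash^0M:\zero}\;\textsc{Zero}\qquad
\dfrac{\Gamma\vdash^wV:\mA}{\Gamma\vdash^wV:\dist{1\mA}}\;\textsc{Val}
\]
\[
\dfrac{\Gamma,x:\mA\vdash^wM:\bt}{\Gamma\vdash^{w+1}\lambda x.M:\mA\to\bt}\;\lambda
\qquad
\dfrac{(\Gamma_i\vdash^{w_i}V:A_i)_i}
      {\biguplus_iq_i\Gamma_i\vdash^{\sum_iq_iw_i}V:[q_iA_i]_i}\;!
\]
\[
\dfrac{\Gamma\vdash^wV:[1(\mA\to\bt)]\quad\Delta\vdash^vW:\mA}
      {\Gamma\uplus\Delta\vdash^{w+v}VW:\bt}\;@
\qquad
\dfrac{\Gamma\vdash^wM:\at\quad\Delta\vdash^vN:\bt}
      {\half\Gamma\uplus\half\Delta\vdash^{1+w/2+v/2}M\oplus N:\half\at\uplus\half\bt}\;\oplus
\]
\[
\dfrac{\Gamma\vdash^vN:\dist{p_k\mA_k}_k\qquad(\Delta_k,x:\mA_k\vdash^{w_k}M:\bt_k)_k}
      {\Gamma\uplus\biguplus_kp_k\Delta_k\vdash^{1+v+\sum_kp_kw_k}\lett{N}{M}:\biguplus_kp_k\bt_k}\;\mathtt{let}
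\]
\caption{The typing rules of~\cite{DFR}. Families are finite and may be empty.}
\label{fig:rules}
\end{figure}

We write $\Pi\dem\Gamma\vdash^wM:\at$ when $\Pi$ derives this judgment, and omit
the \emph{weight} $w$ when it is not needed. A derivation of $\vdash^wM:\at$,
with empty context, is \emph{tight} if $\at$ has the form $\dist{p_k[\,]}_k$.
This includes $\at=\zero$.

\section{A Machine which Pays in Advance}

We use the CEK machine for A-normal forms~\cite{FF,FSDF}, with a coin. A
\emph{closure} is a pair $c=(\lambda x.M,\sigma)$, and an \emph{environment}
$\rho,\sigma$ is a finite map from variables to closures; the definition is
inductive. A \emph{stack} $K$ is a list of closures, and a \emph{state} is a
triple $(M,\rho,K)$. In closures and states, the environment is defined on all
free variables of the term. Put
\[
x^\rho=\rho(x),\qquad(\lambda x.M)^\rho=(\lambda x.M,\rho),\qquad
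\enter((\lambda x.M,\sigma),d,K)=(M,\sigma[x\mapsto d],K).
\]
Each state is of exactly one of five kinds:
\[
\begin{array}{lrcl}
\text{choice}&(M\oplus N,\rho,K)&\to&(M,\rho,K)\text{ or }(N,\rho,K),\text{ by a fair coin}\\
\text{push}&(\lett{N}{M},\rho,K)&\to&(N,\rho,(\lambda x.M,\rho)::K)\\
\text{call}&(VW,\rho,K)&\to&\enter(V^\rho,W^\rho,K)\\
\text{return}&(V,\rho,c::K)&\to&\enter(c,V^\rho,K)\\
\text{final}&(V,\rho,\varepsilon)&&\text{no transition.}
\end{array}
\]
States of the first three kinds are \emph{paying}. The initial state of a closed
term $M$ is $s_M=(M,\emptyset,\varepsilon)$.

\begin{lemma}[The Two Clocks Agree]\label{lem:clock}
Reduce a closed term $M$ and run the machine from $s_M$, using the same coins.
The run is finite iff $T<\infty$. Moreover, $T$ is the number of its non-push
transitions, and also the number of its paying states.
\end{lemma}

\begin{proof}
Read states back as terms, as follows. Let $N\rho^\circ$ be $N$ with each free
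$y$ replaced by the closed value $\rho(y)^\circ$, where
$(\lambda x.N,\sigma)^\circ=(\lambda x.N)\sigma^\circ$. Writing
$c^\circ=\lambda x.Q$, set
\[
\varepsilon^\circ=[\cdot],\qquad
(c::K)^\circ=K^\circ[\lett{[\cdot]}{Q}],\qquad
(N,\rho,K)^\circ=K^\circ[N\rho^\circ].
\]
Then $K^\circ$ is an evaluation context, $(V^\rho)^\circ=V\rho^\circ$, and
$\enter(c,d,K)^\circ=K^\circ[Q\{d^\circ/x\}]$. Hence a choice, call or return is
exactly one reduction step of the read-back, a push leaves the read-back
unchanged, and a final state reads back as a value. A push shortens the current
term, so there is no infinite sequence of consecutive pushes. This proves the
first two claims.

A finite run has as many pushes as returns, so it has $T$ paying states. In an
infinite run the returns never outnumber the earlier pushes, so there are
infinitely many paying states.
\end{proof}

Unfolding the transitions from a state $s$ gives its \emph{run tree}. A node
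$\nu$ is a finite path from $s$; it has the kind of its last state, and
$\pr(\nu)$ is the probability that the run follows it. By Lemma~\ref{lem:clock}
and linearity of expectation, in the run tree of $s_M$ we have
\begin{equation}\label{eq:series}
\ETime(M)=\sum_{\nu\text{ paying}}\pr(\nu),\qquad
\PTerm(M)=\sum_{\nu\text{ final}}\pr(\nu).
\end{equation}
A \emph{prefix} is a finite, possibly empty, set $P$ of nodes closed under
taking ancestors. We write $\mathrm{cost}(P)$ and $\mathrm{mass}(P)$ for the two
sums in~\eqref{eq:series} restricted to $P$.

\section{Characterising Termination by Prefixes}

We attach to each state a set of triples of numbers, defined by typing, and show
that these sets unfold as the run tree does.

\subsection{Scores}

A \emph{score} is a triple
$(w,m,n)\in\mathbb Q_{\ge0}\times\mathbb Q_{\ge0}\times\mathbb N$, read as
weight, mass and size. Scores add componentwise, and scalars leave the size
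alone:
\[
q(w,m,n)=(qw,qm,n).
\]
For sets of scores, $X+Y=\{x+y\mid x\in X,\,y\in Y\}$ and
$qX=\{qx\mid x\in X\}$. An empty sum is $\{0\}$, and a score is identified with
its singleton. Both operations distribute over unions, and we have
$q(X+Y)=qX+qY$ and $p(qX)=(pq)X$. Three scores have names:
\[
\tau=(1,0,1),\qquad\iota=(0,0,1),\qquad h=(0,1,0).
\]
The \emph{label} $\ell(s)$ of a state is $\tau$ if $s$ is paying, $\iota$ if it
is a return, and $\iota+h$ if it is final.

A derivation $\Pi$ of weight $w$ has score $|\Pi|=(w,0,n)$, where $n$ counts its
instances of $\lambda$, $\oplus$, \texttt{let} and \textsc{Val}. Thus $|\Pi|$
obeys the formulas for weights in Figure~\ref{fig:rules}, except that the
constant $1$ becomes $\tau$, and \textsc{Val} adds $\iota$.

\paragraph{Scoring the Machine.}
We define sets of scores by recursion on closures and environments, and then on
stacks. Each union ranges over all derivations of the displayed form, with any
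context and type not fixed by the left-hand side.
\begin{align*}
\sem{(\lambda x.M,\sigma)}_A&=
  \bigcup_{\Pi\dem\Gamma\vdash\lambda x.M:A}\bigl(|\Pi|+\sem\sigma_\Gamma\bigr),\\
\sem c_{[q_iA_i]_i}&=\sum_iq_i\sem c_{A_i},\qquad\qquad
\sem\rho_\Gamma=\sum_{x\in\dom(\Gamma)}\sem{\rho(x)}_{\Gamma(x)},\\[4pt]
\sem\varepsilon_\mA&=\{h\}\text{ if }\mA=[\,],\text{ and }\emptyset\text{ otherwise},\\
\sem{(\lambda x.M,\sigma)::K}_\mA&=
  \bigcup_{\Pi\dem\Gamma,x:\mA\vdash M:\bt}\bigl(|\Pi|+\sem\sigma_\Gamma+\sem K_\bt\bigr),\\
\sem K_{\dist{p_k\mA_k}_k}&=\sum_kp_k\sem K_{\mA_k}.
\end{align*}
By convention $\sem\rho_\Gamma=\emptyset$ if $\rho$ is undefined somewhere on
$\dom(\Gamma)$. Finally, for a state,
\begin{equation}\label{eq:state}
\sem{M,\rho,K}=\bigcup_{\Pi\dem\Gamma\vdash M:\at}
  \bigl(|\Pi|+\sem\rho_\Gamma+\sem K_\at\bigr).
\end{equation}
We call the set in brackets the \emph{contribution} of $\Pi$.

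\paragraph{Three Immediate Properties.}
First, $\sem\rho_\Gamma$ and $\sem K_\at$ are by definition \emph{linear} in
their subscripts: they turn $\uplus$ into $+$ and commute with scalars. Second,
\begin{equation}\label{eq:value}
\bigcup_{\Pi\dem\Gamma\vdash V:\mA}\bigl(|\Pi|+\sem\rho_\Gamma\bigr)=\sem{V^\rho}_\mA.
\end{equation}
Indeed, if $V=x$ then $\Pi$ is \textsc{Var} (or, for $\mA=[\,]$, rule $!$
without premisses), so $|\Pi|=0$ and $\Gamma=x:\mA$. If $V$ is an abstraction
and $\mA=[q_iA_i]_i$, then $\Pi$ is rule $!$ applied to arbitrary
$\Pi_i\dem\Gamma_i\vdash V:A_i$, and by linearity the bracket is
$\sum_iq_i(|\Pi_i|+\sem\rho_{\Gamma_i})$. Third, since
$\sem{\sigma[x\mapsto d]}_{\Gamma,x:\mA}=\sem\sigma_\Gamma+\sem d_\mA$, grouping
the derivations in~\eqref{eq:state} by the type $\mA$ of $x$ gives
\begin{equation}\label{eq:enter}
\sem{\enter(c,d,K)}=\bigcup_\mA\bigl(\sem d_\mA+\sem{c::K}_\mA\bigr).
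\end{equation}

\subsection{One Equation for Soundness and Completeness}

\begin{lemma}[Unfolding]\label{lem:unfold}
If the state $s$ has successors $s_i$ (none, one or two), taken with
probabilities $q_i$, then
\[
\sem s=\{0\}\cup\Bigl(\ell(s)+\sum_iq_i\sem{s_i}\Bigr).
\]
\end{lemma}

\begin{proof}
Rule \textsc{Zero} contributes $\{0\}$. Exactly one other rule can give the term
of $s$ a type distribution. We compute the union of the contributions of the
derivations ending with that rule.
\begin{itemize}
\item \emph{Choice}, $s=(M\oplus N,\rho,K)$. By linearity, premisses
$\Pi_1\dem\Gamma\vdash M:\at$ and $\Pi_2\dem\Delta\vdash N:\bt$ give the
contribution
\[
\tau+\half\bigl(|\Pi_1|+\sem\rho_\Gamma+\sem K_\at\bigr)
    +\half\bigl(|\Pi_2|+\sem\rho_\Delta+\sem K_\bt\bigr).
\]
The premisses vary independently, so the union is
$\tau+\half\sem{M,\rho,K}+\half\sem{N,\rho,K}$.

\item \emph{Push}, $s=(\lett{N}{M},\rho,K)$. Let $c=(\lambda x.M,\rho)$. By
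linearity, premisses $\Pi'\dem\Gamma\vdash N:\at$, with $\at=\dist{p_k\mA_k}_k$,
and $\Pi_k\dem\Delta_k,x:\mA_k\vdash M:\bt_k$ give
\[
\tau+|\Pi'|+\sem\rho_\Gamma
    +\sum_kp_k\bigl(|\Pi_k|+\sem\rho_{\Delta_k}+\sem K_{\bt_k}\bigr).
\]
Fix $\Pi'$. The $\Pi_k$ vary independently, and the union of the $k$-th bracket
is $\sem{c::K}_{\mA_k}$, so the sum over $k$ becomes $\sem{c::K}_\at$. The union
over $\Pi'$ is then $\tau+\sem{N,\rho,c::K}$.

\item \emph{Call}, $s=(VW,\rho,K)$. Let $c=V^\rho$ and $d=W^\rho$. By linearity
and~\eqref{eq:value}, the union is
\[
\bigcup_{\mA,\bt}\bigl(\sem c_{\mA\to\bt}+\sem d_\mA+\sem K_\bt\bigr).
\]
Arrow types are derived by rule $\lambda$ alone, which adds $\tau$ to the score
of an arbitrary derivation for the body. Hence
$\bigcup_\bt(\sem c_{\mA\to\bt}+\sem K_\bt)=\tau+\sem{c::K}_\mA$, and
by~\eqref{eq:enter} the union is $\tau+\sem{\enter(c,d,K)}$.

\item \emph{Return or final}, $s=(V,\rho,K)$. The rule is \textsc{Val}, and
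by~\eqref{eq:value} the union is
$\iota+\bigcup_\mA(\sem{V^\rho}_\mA+\sem K_\mA)$. If $K=c::K'$, this is
$\iota+\sem{\enter(c,V^\rho,K')}$ by~\eqref{eq:enter}. If $K=\varepsilon$, only
$\mA=[\,]$ counts, and we get $\iota+h$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}[Tight Typings Measure Prefixes]\label{thm:prefix}
Let $M$ be closed. The pairs $(w,\|\at\|)$ given by tight derivations of
$\vdash^wM:\at$ are exactly the pairs $(\mathrm{cost}(P),\mathrm{mass}(P))$
given by prefixes $P$ of the run tree of $s_M$.
\end{theorem}

\begin{proof}
Let $R(s)$ be the set of scores $(\mathrm{cost}(P),\mathrm{mass}(P),\#P)$ of the
prefixes of the run tree of $s$. A prefix is either empty, or consists of the
root and an arbitrary prefix of each immediate subtree. So
\[
R(s)=\{0\}\cup\Bigl(\ell(s)+\sum_iq_iR(s_i)\Bigr),
\]
which is the equation of Lemma~\ref{lem:unfold}. Every label has size $1$, so
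this equation determines the elements of size $n$ at $s$ from the elements of
smaller size at the $s_i$. By induction on $n$, $\sem s=R(s)$ for all $s$.

Now take $s=s_M$. The empty environment scores $\{0\}$ on the empty context and
$\emptyset$ on all others. The empty stack scores $\{(0,\|\at\|,0)\}$ on a
distribution $\at=\dist{p_k[\,]}_k$ and $\emptyset$ on all others. Hence exactly
the tight derivations contribute to $\sem{s_M}$, each one a single score of the
form $(w,\|\at\|,n)$.
\end{proof}

\subsection{Reading Off the Characterisations}

\begin{theorem}[Dal Lago, Faggian and Ronchi Della Rocca]\label{thm:main}
For every closed term $M$,
\begin{align*}
\PTerm(M)&=\sup\{\|\at\|\mid{}\vdash^wM:\at\text{ has a tight derivation}\},\\
\ETime(M)&=\sup\{w\mid{}\vdash^wM:\at\text{ has a tight derivation}\}\\
         &=\sup\{w\mid{}\vdash^wM:\zero\text{ is derivable}\}.
\end{align*}
In particular, $M$ is AST iff the first supremum is $1$, and PAST iff the other
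two are finite.
\end{theorem}

\begin{proof}
Each series in~\eqref{eq:series} is the supremum of its finite sums, and every
finite set of nodes lies in a prefix. So Theorem~\ref{thm:prefix} gives the first
two equalities. For the third, deleting the final nodes of a prefix leaves a
prefix of the same cost and of mass $0$, and $\zero$ is the only distribution of
norm $0$.
\end{proof}

This completes the proof of the main theorem. The finitary statements from which
it is deduced in~\cite{DFR} can be recovered too.

\begin{corollary}[Finitary Bounds]\label{cor:finitary}
Let $M$ be closed.
\begin{enumerate}
\item For each tight derivation of $\vdash^wM:\at$ there is a $k$ with
$\|\at\|\le\PTerm_k(M)$ and $w\le\ETime_k(M)$.
\item For each $k$ there is a tight derivation of $\vdash^wM:\at$ with
$\|\at\|=\PTerm_k(M)$ and $w\ge\ETime_k(M)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We use Theorem~\ref{thm:prefix} and Lemma~\ref{lem:clock}. Note that
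$\mathrm{mass}(P)$ is the probability that the run ends in $P$, and
$\mathrm{cost}(P)$ is the expected number of paying nodes of $P$ that it visits.

For (1), take $k=\#P$. A run ending in $P$ has $T\le k$, and any run visits at
most $\min(T,k)$ paying nodes of $P$.

For (2), let $P$ consist of the nodes reached with at most $k$ non-push
transitions. It is finite, since every sequence of consecutive pushes is. A run
ends in $P$ iff $T\le k$. Any run makes its first $\min(T,k)$ non-push
transitions within $P$, and each return among them is matched by its own earlier
push. So it visits at least $\min(T,k)$ paying nodes of $P$.
\end{proof}

\begin{example}
The run tree of $L$ from Example~\ref{ex:running} is a push, then a choice, then
a return and a final node on each branch. Its tight pairs $(w,\|\at\|)$ are
therefore $(0,0)$, $(1,0)$, $(2,0)$, $(2,\half)$ and $(2,1)$.

For the example $DD$ of~\cite{DFR}, where $D=\lambda x.(xx\oplus I)$, calls and
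choices alternate along one infinite branch, and each choice has a final child.
The first $j$ rounds have cost $4(1-2^{-j})$ and mass $1-2^{-j}$. These are the
weights and norms of the derivations built there by hand.
\end{example}

\section{A Variation: Call-by-Name}\label{sec:cbn}

The same results are stated in~\cite{DFR} for weak head reduction, and the same
argument proves them.

\paragraph{Terms and Types.}
Terms are now $M,N::=x\mid\lambda x.M\mid MN\mid M\oplus N$, evaluation contexts
are $E::=[\cdot]\mid EN$, and $\beta$-reduction accepts any argument. Types are
$A::=*\mid\mA\to\at$, with $\mA::=[q_i\at_i]_i$ and $\at::=\dist{p_kA_k}_k$.
Tight derivations are those with empty context and type $\dist{p_k*}_k$. Rules
\textsc{Zero} and $\oplus$ are unchanged, and rule $!$ applies to any term, with
distributions in place of arrow types. The other rules are
\[
\dfrac{}{x:[1\at]\vdash^0x:\at}\;\textsc{Var}\qquad
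\dfrac{}{\vdash^0\lambda x.M:\dist{1*}}\;\textsc{Val}\qquad
\dfrac{\Gamma,x:\mA\vdash^wM:\bt}{\Gamma\vdash^{w+1}\lambda x.M:\dist{1(\mA\to\bt)}}\;\lambda
\]
\[
\dfrac{\Gamma\vdash^wM:\dist{p_k(\mA_k\to\bt_k)}_k\qquad(\Delta_k\vdash^{w_k}N:\mA_k)_k}
      {\Gamma\uplus\biguplus_kp_k\Delta_k\vdash^{w+\sum_kp_kw_k}MN:\biguplus_kp_k\bt_k}\;@
\]

\paragraph{The Machine.}
We use Krivine's machine~\cite{Kri}, whose closures $(N,\sigma)$ hold arbitrary
terms. Choice is as before, final states are $(\lambda x.M,\rho,\varepsilon)$,
and the other transitions are
\[
\begin{array}{lrcl}
\text{lookup}&(x,\rho,K)&\to&(N,\sigma,K),\text{ where }\rho(x)=(N,\sigma)\\
\text{push}&(MN,\rho,K)&\to&(M,\rho,(N,\rho)::K)\\
\text{pop}&(\lambda x.M,\rho,c::K)&\to&(M,\rho[x\mapsto c],K).
\end{array}
\]
Choice and pop are paying and have label $\tau$. Lookup and push have label
$\iota$, and final states $\iota+h$. Under the read-back
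$(c::K)^\circ=K^\circ[[\cdot]\,c^\circ]$, each paying transition is one
reduction step. The other two preserve the read-back and shrink the finite tree
$(M,\rho)$, so they cannot go on forever. Thus~\eqref{eq:series} holds.

\paragraph{Unfolding.}
Let the size of a derivation count all rules except \textsc{Zero} and $!$. Put
\[
\sem{(N,\sigma)}_\at=\bigcup_{\Pi\dem\Gamma\vdash N:\at}\bigl(|\Pi|+\sem\sigma_\Gamma\bigr),
\qquad\sem\varepsilon_*=\{h\},\qquad
\sem{c::K}_{\mA\to\bt}=\sem c_\mA+\sem K_\bt,
\]
and $\sem K_A=\emptyset$ in all other cases. Extend these linearly to
$\sem c_\mA$, $\sem\rho_\Gamma$ and $\sem K_\at$ as before, and
keep~\eqref{eq:state}. The new cases of Lemma~\ref{lem:unfold} are as follows.
\begin{itemize}
\item \emph{Lookup.} Rule \textsc{Var} gives
$\iota+\bigcup_\at(\sem{(N,\sigma)}_\at+\sem K_\at)=\iota+\sem{N,\sigma,K}$.
\item \emph{Push.} Rule $@$ with premisses $\Pi'$ and $\Pi_k$ contributes
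\[
\iota+|\Pi'|+\sem\rho_\Gamma+\sum_kp_k\bigl(|\Pi_k|+\sem\rho_{\Delta_k}+\sem K_{\bt_k}\bigr).
\]
Each $\Pi_k$ ends with $!$, so as in~\eqref{eq:value} the union of the $k$-th
bracket is $\sem{(N,\rho)}_{\mA_k}+\sem K_{\bt_k}=\sem{(N,\rho)::K}_{\mA_k\to\bt_k}$.
The whole union is $\iota+\sem{M,\rho,(N,\rho)::K}$.
\item \emph{Pop.} Rule \textsc{Val} contributes $\emptyset$. Rule $\lambda$ with
premiss $\Pi'$ contributes $\tau+|\Pi'|+\sem\rho_\Gamma+\sem c_\mA+\sem K_\bt$,
and the union is $\tau+\sem{M,\rho[x\mapsto c],K}$.
\item \emph{Final.} Rule $\lambda$ contributes $\emptyset$, and \textsc{Val}
contributes $\iota+h$.
\end{itemize}
Theorems~\ref{thm:prefix} and~\ref{thm:main} follow as before, with $*$ in place
of $[\,]$. So does Corollary~\ref{cor:finitary}, taking in part~(2) the nodes
reached with at most $k$ paying transitions.

\section{Related Work}

The calculi, the type systems, Theorem~\ref{thm:main} and
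Corollary~\ref{cor:finitary} are due to Dal Lago, Faggian and Ronchi Della
Rocca~\cite{DFR}. Their work builds on the tight typings of Accattoli,
Graham-Lengrand and Kesner~\cite{AGK}, and follows the idempotent systems of
Breuvart and Dal Lago~\cite{BDL}, which capture the probability of termination.

The closest precedent for our method is de Carvalho~\cite{dC}, who measures runs
of Krivine's machine by the size of non-idempotent derivations. Extending typing
to closures and states, and arguing by a size which drops at each transition,
come from that line of work, continued in~\cite{ADV,CDV}. In its terms,
Lemma~\ref{lem:unfold} is subject reduction and expansion for machine states,
written as one equality. Heijltjes~\cite{Hei} gives quantitative types which
count the transitions of the Functional Machine Calculus, where probabilistic
choice is encoded by reading from a stack. In these works a derivation measures
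a single terminating run. Here it measures a finite part of a branching and
possibly infinite tree of runs. Our sets of scores can be seen as coefficients
in a semiring, in the manner of weighted relational models~\cite{LMMP}, and
Ehrhard~\cite{Ehr} has studied expected runtime semantically through a
probabilistic Krivine machine. We use no result from any of these papers.

Later work has mostly changed the language or the types. Beutner and
Ong~\cite{BO} treat continuous distributions. Gavazzo, Treglia and
Vanoni~\cite{GTV}, and the journal version with Galal~\cite{GGTV}, give monadic
intersection types for a wide class of effects; the proof in~\cite{GTV} combines
subject reduction and expansion with logical relations. Catozi, Dal Lago and
Sekiyama~\cite{CDS} use a similar architecture for effect handlers. Dal Lago and
Heijltjes~\cite{DH} obtain simple types which are sound for AST, without aiming
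at completeness. We are not aware of an earlier statement of
Theorem~\ref{thm:prefix}, or of a proof of Theorem~\ref{thm:main} along these
lines.

\section{Conclusion}

Once a \texttt{let} is paid for on entry, each rule of~\cite{DFR} which
concludes with a type distribution describes one node of a run tree, except
\textsc{Zero}, which cuts the tree off. The weight and the norm of a tight
typing are then partial sums, over the same prefix, of the series for expected
runtime and for probability of termination. This explains why one family of
derivations captures both AST and PAST, and why soundness and completeness need
only one proof.

\end{document}
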